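\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }

\begin{document}

\begin{center}
{\large \bf From the Fractional Chapman-Kolmogorov Equation\\
to the Fokker-Planck Equation without Uniform Limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
The Fokker-Planck equation is derived from the Chapman-Kolmogorov equation when the limits that define its coefficients exist only pointwise. No uniformity of these limits, no continuity in the initial point and no strong Markov property are assumed. The limits may even fail on a null set of first category. For nondegenerate transition densities that are regular in the final variables, the equation holds as soon as its terms are continuous and no probability escapes to infinity. The theorem covers the fractional model of fractal media, fractal measures on the line, diffusions in $\R^n$, and L\'evy flights on Ahlfors regular fractals. An example shows that the pointwise conditions alone do not suffice.}

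\section{Introduction}

The passage from the Chapman-Kolmogorov (CK) equation to a differential equation for the probability density is due to Kolmogorov \cite{Kol} and Feller \cite{Fel}. It has since been adapted to fractal time \cite{KG}, fractal curves \cite{SPG} and fractal media \cite{T05,T07}. In Ref.~\cite{T07}, Tarasov writes the CK equation with a fractional integral. He assumes that the short-time moments $P_j$ of the increment of $x^\alpha$ satisfy
\be\label{mom}
P_1/h\to a(x,t),\qquad P_2/h\to b(x,t),\qquad P_j/h\to0\quad(j\ge3)
\ee
as the time step $h$ tends to zero, and he obtains
\be\label{FP}
\frac{\partial\rho}{\partial t}+\frac{\partial(a\rho)}{\partial z}
-\frac12\frac{\partial^2(b\rho)}{\partial z^2}=0,
\qquad z=x^\alpha={\rm sgn}(x)|x|^\alpha .
\ee
The derivation is formal, since the pointwise limits (\ref{mom}) are taken under the integral over the initial point.

When is this step legitimate? The standard theorems assume that the limits are uniform, or locally uniform, in the initial point \cite{GS,Gar,BKRS}. L\'eonard \cite[Prop.~2.10]{Leo} replaces uniformity by convergence in $L^1$. For a Feller semigroup, a pointwise limit is automatically uniform if it is continuous and vanishes at infinity \cite[Thm.~5.12]{Sch}, but the Feller property includes continuity in the initial point. The general results on forward equations in Ref.~\cite{FMS} concern jump processes with finite rates.

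We show that no uniformity, domination or continuity in the initial point is needed. It is enough that the noise be nondegenerate on a dense open set and that the transition density be regular in the {\it final} variables, where regularity is needed anyway to write (\ref{FP}) classically. For smooth densities and coefficients, uniform convergence then becomes a consequence. To our knowledge this is new even for $\alpha=1$.

The proof uses three known tools: the H-theorem for Markov processes \cite{Mor}, the method of Nash \cite{Nash} in the level-set form of Boccardo and Gallou\"et \cite{BG}, and Baire category. The new point is that the H-theorem yields a coercive estimate from the pointwise limits alone. That estimate carries a bound from a dense set of initial points to almost all initial points.

In Sec.~2, we describe the media and prove an inequality for integrals on them. In Sec.~3, we state the CK equation and the Kolmogorov conditions, and show that these alone do not imply (\ref{FP}). In Sec.~4, we prove the main results, Theorems 1 and 2, and treat special cases, stationary solutions and the role of the hypotheses.

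\section{Integration on Fractal Media}

\subsection{Fractional integral and staircase coordinate}

Let $\mu_0$ be a Radon measure on $\R$ without atoms that gives infinite mass to both half-lines. The staircase function
\be\label{S}
S(x)=\int_0^x d\mu_0
\ee
is continuous and maps $\mu_0$ to Lebesgue measure on $\R$. It is one-to-one on the support of $\mu_0$ once the two ends of each gap are identified. Thus $z=S(x)$ is a coordinate on the medium, as in Ref.~\cite{SPG}.

The fractional integral of Ref.~\cite{T07} corresponds to $d\mu_0=|x|^{\alpha-1}dx/\Gamma(\alpha)$, for which $S(x)=x^\alpha/\Gamma(\alpha+1)$. One may equally take the Hausdorff measure on an unbounded self-similar Cantor set.

\subsection{Two classes of media}

Let $F\subset\R^n$ and $B(x,r)=\{y\in F:|y-x|<r\}$. We treat two cases together.

(I) $F$ is open and $\mu$ is Lebesgue measure. We put $D=n$ and $\gamma=2$. Test functions are the elements of $C^2_c(F)$. By (\ref{S}), this case includes all the media of Sec.~2.1.

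(II) $F$ is closed, and $\mu$ is a measure on $F$ such that, for some $c,D>0$,
\be\label{AR}
c\,r^D\le\mu(B(x,r))\le c^{-1}r^D\qquad(x\in F,\ 0<r\le1).
\ee
An exponent $\gamma\in(0,2)$ is fixed. Test functions are the elements of $C^2_c(\R^n)$. Examples are the Cantor set and the Sierpinski gasket and carpet with their Hausdorff measures.

In case (I), (\ref{AR}) holds for Euclidean balls contained in $F$. A {\it box} is a product $V\times I$ of a ball and a bounded open time interval. ``Almost every $(x,t)$'' refers to $d\mu\,dt$. A set is {\it meagre}, or of first category, if it is a countable union of nowhere dense sets.

\subsection{A property of the integrals}

Fix balls $V_j=B(x_1,jR)$, $j=1,2,3$, with $R\le1$. In case (I), the closed Euclidean ball of radius $3R$ is required to lie in $F$. In the two cases we put, respectively,
\[
{\cal E}(\theta)=\int_{V_3}|\nabla\theta|^2dx,\qquad
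{\cal E}(\theta)=\int_{V_3}\int_{V_3}
\frac{(\theta(y)-\theta(x))^2}{|y-x|^{D+\gamma}}\,d\mu(y)\,d\mu(x).
\]

\st{Lemma 1.}{\it Let $\theta\ge0$ be Lipschitz on $V_3$ in case (I), and bounded and Borel in case (II). If $\int_{V_3}\theta\,d\mu\le\varepsilon\le cR^D/4$, then
\[
\mu\{x\in V_2:\theta(x)>1/2\}\le C\varepsilon^{\gamma/D}{\cal E}(\theta),
\]
where $C$ depends only on $c$, $D$ and $\gamma$.}

\pf Put $\ell=(4\varepsilon/c)^{1/D}\le R$, and let $\theta_\ell(x)$ be the mean of $\theta$ over $B(x,\ell)$. By (\ref{AR}), $\theta_\ell\le1/4$ on $V_2$. Moreover,
\[
\int_{V_2}(\theta-\theta_\ell)^2d\mu\le C\ell^\gamma{\cal E}(\theta).
\]
In case (I), this follows from Jensen's inequality and the bound
\[
\int_{V_2}|\theta(x+v)-\theta(x)|^2dx\le|v|^2{\cal E}(\theta),\qquad |v|\le R .
\]
In case (II), it follows from Jensen's inequality and the bound $1/\mu(B(x,\ell))\le c^{-1}\ell^\gamma|y-x|^{-D-\gamma}$ for $y\in B(x,\ell)$. Chebyshev's inequality completes the proof. $\Box$

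\section{CK Equation and Pointwise Kolmogorov Conditions}

\subsection{Transition densities}

Let $W(y,t|x,s)\ge0$, $s<t$, be a Borel function with $\int W(y,t|x,s)\,d\mu(y)=1$. We assume the CK equation
\be\label{CK}
W(y,t|x,s)=\int_F W(y,t|x',t')\,W(x',t'|x,s)\,d\mu(x')
\ee
for all $x$, all $s<t'<t$ and almost all $y$. We write
\[
T_{s,t}f(x)=\int_F f(y)\,W(y,t|x,s)\,d\mu(y).
\]

A function of $(y,t)$ is called {\it regular} if it is locally Lipschitz in case (I), and continuous in case (II). We call $W$ regular if $W(\cdot,\cdot|x,s)$ is regular on $F\times(s,\infty)$ for each $(x,s)$. The dependence on $(x,s)$ is only measurable.

An {\it evolving density} is a regular function $\rho\ge0$ on $F\times(t_0,\infty)$ such that $\int\rho(y,t)\,d\mu(y)=1$ and
\be\label{ev}
\rho(y,t)=\int_F W(y,t|x,s)\,\rho(x,s)\,d\mu(x)
\ee
for $t_0<s<t$ and almost all $y$. If $W$ is regular, each $W(\cdot,\cdot|x_0,t_0)$ is an evolving density.

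\subsection{Kolmogorov conditions}

For a point $(x,t)$, put $p_h(dy)=W(y,t+h|x,t)\,d\mu(y)$ and
\begin{align*}
Q_hf(x,t)&=h^{-1}\,[\,T_{t,t+h}f(x)-f(x)\,],\\
N_h(x,t)&=\Big|\int_{|y-x|\le1}(y-x)\,p_h(dy)\Big|
+\int(1\wedge|y-x|^2)\,p_h(dy)\\
&\qquad+\sup_{0<r\le1}r^\gamma\,p_h\{y:|y-x|>r\}.
\end{align*}
By Taylor's formula, every test function satisfies
\be\label{Tay}
|T_{t,t+h}f(x)-f(x)|\le C_f\,N_h(x,t).
\ee
We use three conditions.

\st{(K1)} At almost every $(x,t)$, $Q_hf(x,t)\to Lf(x,t)$ as $h\downarrow0$ for all test functions $f$, where
\[
Lf=a\cdot\nabla f+\tfrac12\,{\rm tr}(b\nabla^2f)
+\int\big[f(y)-f(x)-1_{|y-x|\le1}\nabla f(x)\cdot(y-x)\big]\,\nu(dy).
\]
The vector $a$, the matrix $b\ge0$ and the measure $\nu$ on $F\setminus\{x\}$ depend on $(x,t)$, and $\int(1\wedge|y-x|^2)\,\nu(dy)<\infty$.

\st{(K2)} The set of points where $N_h(x,t)=O(h)$ is not meagre in any nonempty open set. The constant in $O(h)$ may depend arbitrarily on the point.

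\st{(K3)} Every nonempty open subset of $F\times\R$ contains a box $V\times I$ such that, for some $\beta>0$ and almost all $(x,t)\in V\times I$, one has $b\ge\beta\,{\rm Id}$ in case (I), and
\[
\nu(dy)\ge\beta\,|y-x|^{-D-\gamma}d\mu(y)\quad\mbox{on }V\setminus\{x\}
\]
in case (II).

\medskip
In case (I), the convergence in (K1) at a point implies $N_h=O(h)$ at that point. To see this, apply it to $\chi$, $(y-x)\chi$ and $|y-x|^2\chi$, where $\chi$ is a cutoff equal to $1$ near $x$. The last term of $N_h$ is at most the second, because $\gamma=2$. Hence (K1) and (K2) hold whenever the limits exist outside a set that is both null and meagre. Any countable union of closed null sets is such a set.

For $n=1$, conditions (\ref{mom}) with $P_j=\int(y-x)^jp_h(dy)$ imply the convergence in (K1) with $\nu=0$. Only $j=1,2,4$ are needed, since for each $\varepsilon>0$ the second-order Taylor remainder of $f$ is at most $\varepsilon(y-x)^2+C_\varepsilon(y-x)^4$.

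\subsection{The conditions alone are not sufficient}

Let $\varphi_h$ be the centred Gaussian density with variance $h=t-s$. On $F=\R$, define
\[
W(y,t|x,s)=\begin{cases}
[\varphi_h(y-x)+\varphi_h(y+x)]\,1_{xy>0},& x\ne0,\\
\varphi_h(y),& x=0.
\end{cases}
\]
For $x\ne0$ this is reflected Brownian motion on a half-line. For $x=0$ it is the equal mixture of the two reflected motions. Hence (\ref{CK}) holds.

For each fixed $x$, all moments differ from the Gaussian ones by amounts exponentially small in $1/h$. So (\ref{mom}) holds at {\it every} point, with $a=0$ and $b=1$. Nevertheless, $\rho=W(\cdot,\cdot|1,0)$ satisfies
\[
\partial_t\rho-\tfrac12\partial_y^2\rho=-\tfrac12\,\rho(0+,t)\,\delta'(y)\ne0 .
\]
Thus (\ref{CK}) and (\ref{mom}) do not imply (\ref{FP}), even in the weak sense. Here regularity fails at a single point of the medium.

\section{Fokker-Planck Equation from the CK Equation}

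\subsection{Derivation}

Throughout this subsection, $W$ is regular, (K1)--(K3) hold, and $\rho$ is an evolving density.

Let $O$ be a nonempty open set on which $\rho>0$. Choose balls $V_j$ as in Sec.~2.3 and an interval $I$ such that the closure of $V_3\times I$ is a compact subset of $O$ and the bound in (K3) holds on $V_3\times I$. Then
\[
m\le\rho\le1/m\qquad\mbox{on }V_3\times I
\]
for some $m>0$. The constants $C$ below may depend on this box, $m$ and $\beta$. They do not depend on the initial point, on $h$ or on $\lambda$.

We first obtain a dissipation estimate. The integrand in the H-theorem is nonnegative, so Fatou's lemma applies and no uniformity is required.

\st{Lemma 2.}{\it Let $x_*\in F$, $s\in I$ and $\lambda>0$. Put $u=W(\cdot,\cdot|x_*,s)$, $w=u+\lambda\rho$ and $\theta=u/w$, with $\theta=0$ where $w=0$. Then}
\be\label{diss}
\int_{I\cap(s,\infty)}{\cal E}(\theta(\cdot,t))\,dt\le\frac1{\beta m\lambda}.
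\ee

\pf For $t>s$, let $H(t)=\int\theta^2w\,d\mu=\int\theta u\,d\mu$, so that $0\le H\le1$. The measure
\[
w(x,t)\,W(y,t+h|x,t)\,d\mu(x)\,d\mu(y)
\]
has marginal densities $w(\cdot,t)$ and $w(\cdot,t+h)$. Since $\theta w=u$ satisfies (\ref{ev}), the integral of $\theta(x,t)\theta(y,t+h)$ against this measure is $H(t+h)$. Expanding the square therefore gives
\be\label{H}
\frac{H(t)-H(t+h)}h=\int_F w(x,t)\,J_h(x,t)\,d\mu(x),
\ee
where
\[
J_h(x,t)=\frac1h\int_F[\theta(y,t+h)-\theta(x,t)]^2\,p_h(dy).
\]
The integral of the left side of (\ref{H}) over any interval $(s,t_1)$ is at most $h^{-1}\int_s^{s+h}H\,dt\le1$. We now bound $J_h$ from below at almost every $(x,t)\in V_3\times I$ with $t>s$.

In case (I), $\theta$ is locally Lipschitz there, so it is differentiable almost everywhere by Rademacher's theorem. Take a point of differentiability at which (K1) and the bound in (K3) hold, and put $\xi=\nabla\theta(x,t)$. Given $\varepsilon>0$, choose a test function $0\le\chi\le1$ that equals $1$ near $x$ and is supported in $B(x,1)$. Take its support so small that on it, for small $h$,
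\[
|\theta(y,t+h)-\theta(x,t)-\xi\cdot(y-x)|\le\varepsilon|y-x|+C'h .
\]
Applying (K1) to two test functions, we have
\begin{align*}
\lim_{h\downarrow0}\frac1h\int\chi(y)\,(\xi\cdot(y-x))^2\,p_h(dy)
&\ge\xi\cdot b\,\xi\ge\beta|\xi|^2,\\
\lim_{h\downarrow0}\frac1h\int\chi(y)\,|y-x|^2\,p_h(dy)
&\le A:={\rm tr}\,b+\int(1\wedge|y-x|^2)\,\nu(dy).
\end{align*}
The measure $h^{-1}\chi p_h$ has mass at most $1/h$. The triangle inequality in its $L^2$ space gives $\liminf J_h^{1/2}\ge\beta^{1/2}|\xi|-\varepsilon A^{1/2}$. Letting $\varepsilon\to0$,
\[
\liminf_{h\downarrow0}J_h(x,t)\ge\beta\,|\nabla\theta(x,t)|^2 .
\]

In case (II), apply (K1) to test functions that vanish near $x$. It shows that $p_h/h\to\nu$ vaguely on $F\setminus\{x\}$. Also $\theta(\cdot,t+h)\to\theta(\cdot,t)$ uniformly on $V_3$. Insert a continuous cutoff with compact support in $V_3\setminus\{x\}$, pass to the limit, and let the cutoff increase to $1$. This gives
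\[
\liminf_{h\downarrow0}J_h(x,t)\ge
\beta\int_{V_3}\frac{[\theta(y,t)-\theta(x,t)]^2}{|y-x|^{D+\gamma}}\,d\mu(y).
\]

In both cases $w\ge\lambda m$ on the box. Integrating (\ref{H}) in $t$ and applying Fatou's lemma yields (\ref{diss}). $\Box$

\medskip
Next we show that a transition density cannot concentrate on very small sets. For integers $M\ge1$, let
\[
E_M=\{(x,s):N_h(x,s)\le Mh\ \mbox{ for all }0<h\le1/M\}.
\]

\st{Lemma 3.}{\it Let $(x_*,s)\in E_M\cap(V_1\times I)$ and $u=W(\cdot,\cdot|x_*,s)$. If $0<h\le1/M$, $s+h\in I$ and $\lambda\ge\lambda_0:=4/(mcR^D)$, then}
\be\label{nc}
\int_F(u-\lambda\rho)_+(y,s+h)\,d\mu(y)\le
\frac{C\lambda^{-\gamma/D}}h+\frac{Mh}{R^\gamma}.
\ee

\pf The function $\theta$ of Lemma 2 satisfies $\int_{V_3}\theta\,d\mu\le1/(m\lambda)$. On the box, $\theta>1/2$ exactly when $u>\lambda\rho$. By Lemmas 1 and 2, for every $\lambda\ge\lambda_0$,
\[
\int_s^{s+h}\mu\{y\in V_2:u(y,t)>\lambda\rho(y,t)\}\,dt\le C\lambda^{-1-\gamma/D}.
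\]
Since $(u-\lambda\rho)_+=\rho\int_\lambda^\infty1_{u>\lambda'\rho}\,d\lambda'$ and $\rho\le1/m$ on the box, we get
\[
\int_s^{s+h}\!\!\int_{V_2}(u-\lambda\rho)_+\,d\mu\,dt\le C\lambda^{-\gamma/D}.
\]
Points outside $V_2$ are at distance more than $R$ from $x_*$. Hence the mass of $u(\cdot,t)$ outside $V_2$ is at most $MhR^{-\gamma}$ for $s<t\le s+h$.

Finally, $\int_F(u-\lambda\rho)_+\,d\mu$ is nonincreasing in $t$, by (\ref{ev}) and $W\ge0$. Its value at $s+h$ is therefore at most its mean over $(s,s+h)$, which proves (\ref{nc}). $\Box$

\medskip
The set in (K2) is $\bigcup_ME_M$, and it is not meagre in $V_1\times I$. So some $E_M$ is dense in a smaller box $V'\times I'\subset V_1\times I$. We do not know that $E_M$ is closed, or even that it has positive measure. The next lemma overcomes this.

\st{Lemma 4.}{\it For every test function $f$, every $s\in I'$ and every $0<h<1/M$,}
\be\label{dom}
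|Q_hf(x,s)|\le C_fM\qquad\mbox{for $\mu$-almost all }x\in V'.
\ee

\pf We may assume $|f|\le1$. Put $v=T_{s,s+h}f$, and let $x_0\in V'$ be a Lebesgue point of $v$ for $\mu$. Almost every point is one, by (\ref{AR}). As $E_M$ is dense, there are points $(x_k,s_k)\in E_M\cap(V'\times I')$ with
\[
0<h_k:=s-s_k\to0,\qquad|x_k-x_0|<h_k^{1/\gamma}.
\]
Write $u_k=W(\cdot,s|x_k,s_k)$. Fix $K,\Lambda\ge1$, and put $r_k=Kh_k^{1/\gamma}$ and $\lambda_k=\Lambda h_k^{-D/\gamma}$.

For large $k$, the set $\{y\in F:|y-x_k|\le r_k\}$ lies in $B(x_0,2r_k)\subset V_3$. On it, $u_k\le(u_k-\lambda_k\rho(\cdot,s))_++\lambda_k/m$. Consequently
\begin{align*}
|T_{s_k,s}v(x_k)-v(x_0)|\le{}&2\int_{|y-x_k|>r_k}u_k\,d\mu
+2\int_F(u_k-\lambda_k\rho(\cdot,s))_+\,d\mu\\
&+\frac{\lambda_k}m\int_{B(x_0,2r_k)}|v-v(x_0)|\,d\mu .
\end{align*}
The first term is at most $2MK^{-\gamma}$, by the definition of $E_M$. The second is at most $2C\Lambda^{-\gamma/D}+o(1)$, by Lemma 3. The third tends to zero, because $x_0$ is a Lebesgue point and
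\[
\lambda_k\,\mu(B(x_0,2r_k))\le c^{-1}\Lambda(2K)^D .
\]
Letting $k\to\infty$ and then $K,\Lambda\to\infty$, we find $T_{s_k,s}v(x_k)\to v(x_0)$.

By (\ref{CK}), $T_{s_k,s}v=T_{s_k,s+h}f$. For large $k$ we have $h+h_k\le1/M$, so (\ref{Tay}) gives
\[
|T_{s_k,s}v(x_k)-f(x_k)|\le C_fM(h+h_k).
\]
In the limit, $|v(x_0)-f(x_0)|\le C_fMh$. $\Box$

\medskip
For a test function $f$ and $\psi\in C^1_c(t_0,\infty)$, define the {\it residual}
\[
{\cal G}(f,\psi)=-\iint[\psi'(t)f(x)+\psi(t)\,Lf(x,t)]\,\rho(x,t)\,d\mu(x)\,dt .
\]
It is the weak form of $\partial_t\rho-L^*\rho$, so the Fokker-Planck equation states that ${\cal G}=0$.

\st{Theorem 1.}{\it Let $W$ be a regular solution of (\ref{CK}) that satisfies (K1)--(K3), and let $\rho$ be an evolving density. Then every nonempty open subset of $F\times(t_0,\infty)$ contains a box $V'\times I'$ with the following property. If $f\ge0$ is a test function that vanishes on $F\setminus V'$, and $0\le\psi\in C^1_c(I')$, then $\psi\rho Lf$ is integrable and
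\[
{\cal G}(f,\psi)\ge0 .
\]}

\pf If $\rho$ vanishes on the given open set, take any box in it. Otherwise let $O$ be the part of the set where $\rho>0$, and take the box of Lemma 4. By (\ref{ev}),
\[
\iint\frac{\psi(t-h)-\psi(t)}h\,f\rho\,d\mu\,dt=\iint\psi\rho\,Q_hf\,d\mu\,dt
\]
for small $h$. The left side tends to $-\iint\psi'f\rho\,d\mu\,dt$.

Outside $V'$ we have $f=0$, and hence $Q_hf\ge0$. In the box, either $\rho=0$ or (\ref{dom}) holds. So the integrand on the right is almost everywhere at least $-C\psi\rho$, with $C$ independent of $h$. This lower bound is integrable. Fatou's lemma along a sequence $h\downarrow0$, together with (K1), gives both assertions. $\Box$

\st{Theorem 2.}{\it Under the hypotheses of Theorem 1, suppose that for all $f$ and $\psi$ the function $\psi\rho Lf$ is integrable and
\[
{\cal G}(f,\psi)=\iint f\psi\,g\,d\mu\,dt ,
\]
where $g$ is locally integrable and continuous at almost every point. Then $g\ge0$ almost everywhere. If $0\le\chi_k\uparrow1$ are test functions and $\psi\ge0$, then
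\be\label{flux}
\iint\psi g\,d\mu\,dt=-\lim_{k\to\infty}\iint\psi\rho\,L\chi_k\,d\mu\,dt .
\ee
Hence the Fokker-Planck equation $\partial_t\rho=L^*\rho$ holds if and only if the flux to infinity, given by the right side of (\ref{flux}), vanishes for all $\psi\ge0$. This is always so if $F$ is compact. It is also so if $F=\R^n$, $\nu=0$ and, for all $t_0<t_1<t_2$,}
\be\label{gr}
\int_{t_1}^{t_2}\!\!\int_{\R^n}
\Big(\frac{|a|}{1+|x|}+\frac{|b|}{1+|x|^2}\Big)\rho\,dx\,dt<\infty .
\ee

\pf Suppose $g<0$ at a point of continuity. Then $g<0$ on a neighbourhood, which contains a box as in Theorem 1. Since $\mu$ has full support, nonzero $f,\psi\ge0$ supported in that box give ${\cal G}(f,\psi)<0$, a contradiction. Thus $g\ge0$ almost everywhere.

Now take $f=\chi_k$. Monotone convergence applies to $\iint\chi_k\psi g$, while $\iint\psi'\chi_k\rho\to\int\psi'\,dt=0$. This proves (\ref{flux}).

If $F$ is compact, take $\chi_k=1$ on $F$, so that $L\chi_k=0$. If $F=\R^n$ and $\nu=0$, take $\chi_k(x)=\chi(x/k)$, with $\chi$ radially nonincreasing and equal to $1$ on the unit ball. Then
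\[
|L\chi_k|\le C\Big(\frac{|a|}{1+|x|}+\frac{|b|}{1+|x|^2}\Big)1_{|x|\ge k},
\]
and the flux vanishes by (\ref{gr}). $\Box$

\subsection{Special cases and stationary solutions}

\noindent{\bf (1) The fractional CK equation.}
Let $\mu_0$ be any measure as in Sec.~2.1, and regard all functions as functions of $z=S(x)$. Assume the following.
\begin{itemize}
\item $W$ solves the CK equation with respect to $\mu_0$ and is locally Lipschitz in the final variables $(z,t)$.
\item The limits (\ref{mom}) hold for $j=1,2,4$ outside a null meagre set, and $b$ is continuous and positive on a dense set.
\item $\rho$ is an evolving density that satisfies (\ref{gr}), and $\partial_t\rho$, $\partial_z(a\rho)$ and $\partial_z^2(b\rho)$ exist and are continuous.
\end{itemize}
{\it Then the differential equation in (\ref{FP}) holds at every point, with $z=S(x)$.}

Indeed, (K1)--(K3) hold by Sec.~3.2. Integration by parts shows that $g$ is the left side of (\ref{FP}), so Theorem 2 applies. For $d\mu_0=|x|^{\alpha-1}dx/\Gamma(\alpha)$, a constant rescaling of $z$ gives the equation of Ref.~\cite{T07}. No condition is needed at the singular point $x=0$ beyond the stated regularity.

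\medskip
\noindent{\bf (2) Stationary solutions.}
In case (1), let $a$, $b$ and $\rho$ be independent of time. Then $a\rho-\frac12(b\rho)'$ is a constant $j$, which is taken to be zero in Ref.~\cite{T07}. A standard cutoff argument justifies this. Test against $k^{-1}\eta(z/k)$, where $\eta\in C^1_c(1,2)$ and $\int\eta=1$. By (\ref{gr}),
\[
|j|\le C\int_k^{2k}\Big(\frac{|a|}z+\frac b{z^2}\Big)\rho\,dz\to0 .
\]
Therefore $\rho={\rm const}\cdot b^{-1}\exp\big(2\int(a/b)\,dz\big)$ on each interval where $b>0$.

\medskip
\noindent{\bf (3) Uniformity is automatic.}
Let $F=\R^n$ and $\nu=0$. Let $a$ and $b$ be bounded and continuous, with one and two continuous space derivatives respectively, and let $b$ be positive definite on a dense set. Suppose that each $W(\cdot,\cdot|x,s)$ is of class $C^{2,1}$ and tends weakly to $\delta_x$ as $t\downarrow s$. {\it The following are equivalent:}
\begin{itemize}
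\item[(i)] {\it (K1) and (K2) hold with these coefficients.}
\item[(ii)] {\it Every $W(\cdot,\cdot|x,s)$ solves the Fokker-Planck equation.}
\item[(iii)] {\it For every test function, $Q_hf\to Lf$ uniformly in $x$ and locally uniformly in $t$.}
\end{itemize}

Theorem 2 shows that (i) implies (ii), and Sec.~3.2 shows that (iii) implies (i). Assume (ii), and write $L_rf=Lf(\cdot,r)$. Then
\be\label{Dyn}
T_{s,s+h}f-f=\int_s^{s+h}T_{s,r}L_rf\,dr .
\ee
Hence $\|T_{s,s+h}f-f\|_\infty\le C_fh$ for test functions. By density, $T_{s,s+h}\to{\rm Id}$ uniformly on compact subsets of $C_0(\R^n)$, and uniformly in $s$. The map $r\mapsto L_rf$ is continuous into $C_0(\R^n)$, so (\ref{Dyn}) gives (iii).

\medskip
\noindent{\bf (4) L\'evy flights on a fractal.}
Let $F$ be compact and satisfy (\ref{AR}), and let $0<\gamma<1$. Let $k(x,y,t)$ be symmetric in $x$ and $y$, continuous for $x\ne y$, and bounded between two positive constants. Processes with jump kernels of this form were studied in Ref.~\cite{ChK}.

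Suppose that $W$ is continuous in the final variables. Suppose also that, for $(x,t)$ outside a null meagre set and all $y\ne x$,
\[
\frac{W(y,t+h|x,t)}h\to\frac{k(x,y,t)}{|y-x|^{D+\gamma}},\qquad
\frac{W(y,t+h|x,t)}h\le\frac{C(x,t)}{|y-x|^{D+\gamma}}\quad(0<h\le1),
\]
where $C(x,t)$ is an arbitrary finite function. Let $\rho$ be an evolving density with continuous $\partial_t\rho$ that is H\"older continuous in $x$ of order greater than $\gamma$, locally uniformly in $t$. {\it Then}
\be\label{frac}
\frac{\partial\rho(x,t)}{\partial t}=
\int_F\frac{k(x,y,t)\,[\rho(y,t)-\rho(x,t)]}{|y-x|^{D+\gamma}}\,d\mu(y).
\ee

To prove this, note that (\ref{AR}) gives, for $\sigma>0$,
\[
\int_{|y-x|<r}|y-x|^{\sigma-D}d\mu(y)\le Cr^\sigma,\qquad
\int_{|y-x|>r}|y-x|^{-D-\gamma}d\mu(y)\le Cr^{-\gamma}.
\]
These bounds give (K2) and, by dominated convergence, (K1) with $b=0$. Condition (K3) is immediate. The first bound also shows that the right side of (\ref{frac}) is continuous. By the symmetry of $k$, the function $g$ is the difference of the two sides of (\ref{frac}). Since $F$ is compact, Theorem 2 gives $g=0$.

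\subsection{Role of the hypotheses}

The example of Sec.~3.3 shows that the regularity assumptions cannot simply be omitted.

Nondegeneracy is necessary in one dimension. In the setting of case (3) with $n=1$, statement (ii) itself forces $b>0$ on a dense set. Suppose instead that $b=0$ near $(x,s)$. The equation then conserves the mass between the two solutions of $\dot y=a(y,t)$ that start at $x\pm\varepsilon$ at time $s$, and this mass is $1$. Letting $\varepsilon\to0$ shows that $W(\cdot,t|x,s)\,dy$ has an atom for $t$ slightly larger than $s$, which is impossible.

The other hypotheses are tested by a return process of the kind introduced by Doob \cite{Doob}. Let $F=(0,\pi)$, and let $\kappa\ge0$ be a finite singular measure on $F$. Let $q_h(x,y)$ be the heat kernel of $\frac12\partial^2-\kappa$ with Dirichlet boundary conditions. Let $\rho_*>0$ be its ground state, normalized by $\int\rho_*\,dy=1$, so that
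\[
\int\rho_*(x)\,q_h(x,y)\,dx=e^{-\omega h}\rho_*(y),\qquad\omega>0 .
\]
With $h=t-s$, put
\[
W(y,t|x,s)=q_h(x,y)+\Big(1-\int q_h(x,y')\,dy'\Big)\rho_*(y).
\]
Direct substitution shows that (\ref{CK}) holds and that $\rho_*$ is stationary. The eigenfunctions are Lipschitz, with norms that grow at most polynomially in the eigenvalue. Hence $W$ is regular.

Both $W$ and $\varphi_h(\cdot-x)$ are probability densities that dominate $q_h(x,\cdot)$. Duhamel's formula therefore gives
\[
\|W(\cdot,s+h|x,s)-\varphi_h(\cdot-x)\|_{L^1}
\le2\int_0^h(\varphi_r*\kappa)(x)\,dr+o(h).
\]
Since $\kappa$ is singular, $(\varphi_r*\kappa)(x)\to0$ for almost every $x$. So (K1) and (K3) hold with $L=\frac12\partial^2$. The residual of $\rho_*$ is the measure
\[
-\tfrac12\rho_*''=\omega\rho_*\,dy-\rho_*\,d\kappa .
\]

If $\kappa=0$, the limits exist everywhere and $g=\frac14\sin y>0$. Thus the flux condition in Theorem 2 cannot be dropped.

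If $\kappa=\sum_j2^{-j}\delta_{y_j}$ with $\{y_j\}$ dense, the residual has negative atoms in every interval. Thus Theorem 1 is false without (K2).

\section{Conclusion}

For nondegenerate transition densities that are regular in the final variables, pointwise Kolmogorov conditions suffice to pass from the CK equation to the Fokker-Planck equation. The only obstruction, once the terms of the equation are continuous, is a flux of probability to infinity. This turns the formal result of Ref.~\cite{T07} into a theorem, and extends it to fractal measures on the line, to several dimensions, and to jump processes on Ahlfors regular fractals.

The results do not cover diffusions whose matrix $b$ is degenerate on an open set, or Brownian motion on fractals such as the gasket. We also do not know whether (K2), which is needed in Theorem 1, can be omitted from Theorem 2.

\end{document}
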